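\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\FPD}{FPD}
\DeclareMathOperator{\FID}{FID}
\DeclareMathOperator{\FFD}{FFD}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\res}{res}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\NN}{\mathbb N}
\newcommand{\mm}{\mathfrak m}
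\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\zz}{\mathfrak z}
\newcommand{\limone}{\varprojlim\nolimits^{1}}
\numberwithin{equation}{section}

\title[Finitistic dimensions of countable commutative rings]{Finitistic injective and projective dimensions of countable commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Bass's inequality $\FID\leq\FPD$ between the big finitistic
dimensions for every commutative coherent ring whose ideals are countably
generated. Without coherence, the bound remains valid for countable modules
and for pure-injective modules. For general modules it fails by an arbitrary
amount: for each $1\leq d\leq\infty$ there is a countable commutative local
ring with $\FPD=1$ and $\FID=d$. These results determine all possible values
of the finitistic flat, projective and injective dimensions of countable
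commutative rings, and of the coherent ones among them.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a commutative ring. We write $\FPD(\Lambda)$,
$\FID(\Lambda)$ and $\FFD(\Lambda)$ for the suprema of the finite projective,
injective and flat dimensions of arbitrary $\Lambda$-modules. In 1960, Bass
\cite[p.~487]{Bass1960} proposed the inequality
\begin{equation}\label{eq:bass}
 \FID(\Lambda)\leq\FPD(\Lambda),
\end{equation}
and he later established it in the Noetherian case
\cite[Corollary~5.5]{Bass1962}. L.~Chen \cite{Chen2026} has recently found a
commutative ring with $\FPD=1$ and $\FID=2$. That ring is neither coherent nor
countable, and uncountability is essential to the proof. One may therefore
ask how far Bass's theorem extends beyond Noetherian rings, and whether the
failure of \eqref{eq:bass} is only an effect of cardinality. We answer both
questions for countable rings, beginning with the positive result.

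\begin{theorem}\label{thm:positive}
Let $\Lambda$ be a commutative ring whose ideals are countably generated, and
let $X$ be a $\Lambda$-module of finite injective dimension. Then
\[
 \id_\Lambda X\leq\FPD(\Lambda)
\]
in each of the following cases:
\begin{enumerate}
\item[(a)] $\Lambda$ is coherent;
\item[(b)] $X$ is countable;
\item[(c)] the direct sum $X^{(\NN)}$ has finite injective dimension;
\item[(d)] $X$ is pure-injective.
\end{enumerate}
In particular, \eqref{eq:bass} holds for every commutative coherent ring whose
ideals are countably generated.
\end{theorem}

The hypothesis on ideals holds for countable rings and for countably generated
algebras over Noetherian rings.

Some additional condition is necessary, as the following rings show. Fix a
countable field $k$ and $1\leq d\leq\infty$. Let $x=(x_j)_{1\leq j<d}$ be a
family of variables, and put
\[
 A=k[z_i:i\geq1]/(z_iz_j:i\ne j),\qquad S=A[x]_{(z,x)},\qquad S_i=S[1/z_i].
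\]
Here $(z,x)$ is the maximal ideal generated by all the variables. Set
\begin{equation}\label{eq:construction}
 E'=\bigoplus_{i\geq1}\ \bigoplus_{I}S_i/I,\qquad E=S\oplus E',\qquad
 R_d=S\ltimes E,
\end{equation}
where $I$ runs through the finitely generated ideals of $S_i$. The trivial
extension $S\ltimes E$ is the $S$-algebra $S\oplus E$ in which $E^2=0$.

\begin{theorem}\label{thm:example}
For $1\leq d\leq\infty$, the ring $R_d$ is a countable commutative local ring
of Krull dimension $d$, and
\[
 \FFD(R_d)=0,\qquad \FPD(R_d)=1,\qquad \FID(R_d)=d.
\]
\end{theorem}

Together the two theorems give a complete list of the possible values.

\begin{corollary}\label{cor:values}
Let $f,p,i\in\{0,1,2,\ldots,\infty\}$. There is a countable commutative ring
with $(\FFD,\FPD,\FID)=(f,p,i)$ if and only if
\begin{equation}\label{eq:constraints}
 f\leq p\leq f+1,\qquad f\leq i,\qquad\text{and}\qquad i=0\text{ if }p=0.
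\end{equation}
There is a coherent such ring if and only if, in addition, $i\leq p$.
\end{corollary}

For Noetherian rings all three invariants are known. Matlis \cite{Matlis1959}
proved that $\FID=\FFD$, Auslander and Buchsbaum \cite{AB1958} identified
$\FFD$ with the supremum of the depths of the localizations, and $\FPD$ is
the Krull dimension by Bass \cite{Bass1962} and Raynaud and Gruson
\cite{RG1971}. Proposition~\ref{prop:pure} extends Matlis's equality, for
pure-injective modules, to all countable rings, commutative or not.

The Mittag-Leffler arguments used for (b) and (c) follow Emmanouil
\cite{Emmanouil2010} and Ballas \cite{Ballas}. They arose from the question
of Gedrich and Gruenberg \cite{GG1987}, whether a bound on the injective
dimensions of projective modules forces a bound on the projective dimensions
of injective modules. X.~Chen and H.~Ding \cite{ChenDing2026} answered that
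question negatively with a noncommutative algebra, which also has $\FPD=1$ and
$\FID=\infty$ on right modules. We do not settle it for arbitrary commutative
rings.

The main point in (a)--(c) is that Tor in degree $\FPD(\Lambda)$, taken against
a module of finite flat dimension, can be nonzero only in the presence of a
simple submodule that embeds in a module of finite projective dimension. For
(d) we build a flat resolution from a nonzero Ext class by killing countably
many cocycles in turn. In Theorem~\ref{thm:example}, the infinitely many
branches of $A$ have two effects. Any finite set of equations of the origin
vanishes on an entire branch, and this forces $\FFD=0$. On the other hand,
Rosenlicht's description of the dualizing module of a singular curve
\cite{Rosenlicht1952} still produces a module of injective dimension one,
provided that the sum of the residues is replaced by an arbitrary linear
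extension of the finite sum.

Rings are nonzero and unital, and they are commutative except in
Proposition~\ref{prop:pure}. Finite sets count as countable. We put
$X^+=\Hom_{\mathbb Z}(X,\mathbb Q/\mathbb Z)$, so that $\id M^+=\fd M$ for
every module $M$. Two standard facts are used throughout.
\begin{enumerate}
\item[(F1)] If $\FPD(\Lambda)=n<\infty$, every module of finite flat dimension
has projective dimension at most $n$ \cite[Proposition~6]{Jensen1970}. In
particular, $\FFD\leq\FPD$.
\item[(F2)] Let $q\geq1$. If every nonzero module has a nonzero submodule $Q$
with $\Ext^q_\Lambda(Q,X)=0$, then $\id_\Lambda X<q$. Indeed, every module has a
continuous filtration with such factors, and Eklof's lemma \cite{Eklof1977}
applies to a $(q-1)$st cosyzygy of $X$.
\end{enumerate}

\section{Simple submodules detected by Tor}

In this section $\Lambda$ is any commutative ring with
$\FPD(\Lambda)=n<\infty$. No countability is assumed. Tensor products, Tor
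groups and homological dimensions are taken over $\Lambda$. The direct limit
in the next proof is the one used by Bass to characterize perfect rings
\cite{Bass1960}.

\begin{lemma}\label{lem:socle}
Let $\mm$ be a maximal ideal with residue field $\kappa$, and let $N$ be a
$\Lambda_\mm$-module of finite flat dimension. If $\Tor_n(N,Q)\ne0$ for a
$\Lambda$-module $Q$, then $\Tor_n(N,\kappa)\ne0$ and $\kappa$ embeds in $Q$.
\end{lemma}

\begin{proof}
By (F1), $N$ has a projective resolution $P$ of length at most $n$. Write $P_n$
as a direct summand of a free module $\Lambda^{(\Gamma)}$. Then, naturally in
$Q$,
\begin{equation}\label{eq:top-tor}
 H:=\Tor_n(N,Q)=\ker(P_n\otimes Q\to P_{n-1}\otimes Q)\subseteq Q^{(\Gamma)},
\end{equation}
where $P_{-1}=0$. Take $0\ne y\in H$, and let $Q_0\subseteq Q$ be generated by
the finitely many nonzero coordinates of $y$. Projecting onto the summand
$P_n$ shows that $y\in P_n\otimes Q_0$. Since $P_{n-1}$ is flat, we have
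$y\in\Tor_n(N,Q_0)$. Choose a simple quotient $\Lambda/\mathfrak n$ of $Q_0$.
Some coordinate of $y$ has nonzero image in it, so
$\Tor_n(N,\Lambda/\mathfrak n)\ne0$. This group is a $\Lambda_\mm$-module
annihilated by $\mathfrak n$. Hence $\mathfrak n=\mm$, which proves the first
assertion.

Suppose that no nonzero element of $H$ is annihilated by $\mm$. Then there are
$a_1,a_2,\ldots\in\mm$ such that $a_1\cdots a_jy\ne0$ for every $j$. The flat
module
\[
 F=\varinjlim\bigl(\Lambda\xrightarrow{a_1}\Lambda\xrightarrow{a_2}\Lambda
     \longrightarrow\cdots\bigr)
\]
satisfies $H\otimes F\ne0$ and $\kappa\otimes F=0$. Thus $N\otimes F$ is a
$\Lambda_\mm$-module of finite flat dimension with
\[
 \Tor_n(N\otimes F,Q)=H\otimes F\ne0,\qquad \Tor_n(N\otimes F,\kappa)=0.
\]
This contradicts the first assertion. So $\kappa$ embeds in $H$, and by
\eqref{eq:top-tor} it embeds in $Q$.
\end{proof}

\begin{proposition}\label{prop:simple}
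Let $M$ have finite flat dimension, and suppose that $\Tor_n(M,Q)\ne0$. Then
$Q$ has a simple submodule that embeds in a module of projective dimension at
most $n$.
\end{proposition}

\begin{proof}
Choose a maximal ideal $\mm$ such that $N=M_\mm$ satisfies $\Tor_n(N,Q)\ne0$.
By Lemma~\ref{lem:socle}, $\kappa=\Lambda/\mm$ embeds in $Q$ and
$\Tor_n(N,\kappa)\ne0$. Since Tor commutes with direct limits, there is a
finitely generated ideal $I=(a_1,\ldots,a_r)\subseteq\mm$ for which the map
\begin{equation}\label{eq:nonzero-map}
 \Tor_n(N,\Lambda/I)\longrightarrow\Tor_n(N,\kappa)
\end{equation}
is nonzero. Let $K^\bullet$ be the Koszul cochain complex on $a_1,\ldots,a_r$
over $\Lambda_\mm$. As $H^r(K^\bullet)\ne0$, there is a least $g$ with
$H^g(K^\bullet)\ne0$. Put $L=\coker(K^{g-1}\to K^g)$. Then
\[
 0\longrightarrow K^0\longrightarrow\cdots\longrightarrow K^g
  \longrightarrow L\longrightarrow0
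\]
is a flat resolution, so $\pd L\leq n$ by (F1). The submodule
$H^g(K^\bullet)$ of $L$ contains an element $w\ne0$ with $Iw=0$. It follows
that $\Tor_g(L,L)\ne0$: this group is $\Ann_L(I)$ if $g>0$, and it is
$\Lambda_\mm$ if $g=0$. In particular $g\leq n$.

Since $L$ is a $\Lambda_\mm$-module, $I\subseteq\Ann(w)\subseteq\mm$. Thus
\eqref{eq:nonzero-map} factors through $\Tor_n(N,\Lambda w)$, which is therefore
nonzero. The functor $\Tor_n(N,-)$ is left exact, so $\Tor_n(N,L)\ne0$. This
forces $g=n$. Now $\Tor_n(L,L)\ne0$, and Lemma~\ref{lem:socle}, applied with
both modules equal to $L$, embeds $\kappa$ in $L$.
\end{proof}

\section{The comparison for rings with countably generated ideals}

Fix a module $X$ over a ring $\Lambda$ and an injective resolution
$X\to I^\bullet$. Chain complexes in this section lie in nonnegative degrees.
For such a complex $C$, put
\[
 h^q(C)=H^q\Hom_\Lambda(C,I^\bullet).
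\]
This is $H^q\Hom_\Lambda(C,X)$ when $C$ consists of free modules, and it is
$\Ext^q_\Lambda(C,X)$ when $C$ is a module in degree zero. By a \emph{finite
complex} we mean a bounded complex of finitely generated free modules. A
complex of free modules with chosen bases is the directed union of its finite
subcomplexes spanned by subsets of these bases.

\subsection{Towers of cohomology groups}

Assume in this subsection that $\Lambda$ is commutative and that its ideals are
countably generated. Submodules of countably generated modules are then
countably generated. Hence a cyclic module $Q$ has a free resolution that is
the union of a sequence $C_1\subseteq C_2\subseteq\cdots$ of finite
subcomplexes spanned by basis elements. The restriction maps between the
complexes $\Hom_\Lambda(C_m,X)$ are surjective, so there are Milnor exact
sequences
\begin{equation}\label{eq:milnor}
 0\longrightarrow\limone h^{q-1}(C_m)\longrightarrow\Ext^q_\Lambda(Q,X)
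  \longrightarrow\varprojlim h^q(C_m)\longrightarrow0.
\end{equation}
A tower is \emph{pro-zero} if each term receives the zero map from some later
term. Both $\varprojlim$ and $\limone$ vanish on such a tower. Put
\[
 M=(X^{(\NN)})^+=(X^+)^{\NN}.
\]

\begin{lemma}\label{lem:pro-zero}
The tower $(h^q(C_m))_m$ is pro-zero if and only if $\Tor_q^\Lambda(M,Q)=0$.
\end{lemma}

\begin{proof}
For a finite complex $C$ we have
$M\otimes_\Lambda C\cong(\Hom_\Lambda(C,X)^+)^{\NN}$. Therefore
\[
 \Tor_q^\Lambda(M,Q)\cong\varinjlim_m\,(h^q(C_m)^+)^{\NN}.
\]
This vanishes if the tower is pro-zero. Otherwise there is an $m$ such that
$h^q(C_{m+j})\to h^q(C_m)$ has nonzero image for every $j$. Choose a character
$\chi_j$ of $h^q(C_m)$ that does not vanish on this image. The sequence
$(\chi_j)_j$ is nonzero in the direct limit.
\end{proof}

\begin{lemma}\label{lem:finite-fd}
In cases \textup{(a)}, \textup{(b)} and \textup{(c)} of
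Theorem~\ref{thm:positive}, the module $M$ has finite flat dimension.
\end{lemma}

\begin{proof}
Over a coherent ring, character modules of injective modules are flat
\cite{CheathamStone1981}, and so are products of flat modules
\cite{Chase1960}. In case (a), a finite injective resolution of $X$ thus gives
a finite flat resolution of $M$.

In the other two cases let $q>\id X$, and in case (c) let also
$q>\id X^{(\NN)}$. For cyclic $Q$, the sequences \eqref{eq:milnor} show that
$\varprojlim$ and $\limone$ vanish on the tower $(h^q(C_m))_m$. In case (c),
the same sequences for $X^{(\NN)}$ give $\limone h^q(C_m)^{(\NN)}=0$. A tower of
countable abelian groups with vanishing $\limone$ is Mittag-Leffler
\cite{Gray1966}. So is any tower of abelian groups $G_m$ with
$\limone G_m^{(\NN)}=0$ \cite{Emmanouil1996}. In both cases our tower is
Mittag-Leffler with zero limit, and hence pro-zero. By
Lemma~\ref{lem:pro-zero}, $\Tor^\Lambda_q(M,Q)=0$ for all cyclic $Q$.
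\end{proof}

\begin{proposition}\label{prop:comparison}
If $\fd_\Lambda M<\infty$, then $\id_\Lambda X\leq\FPD(\Lambda)$.
\end{proposition}

\begin{proof}
We may assume that $n=\FPD(\Lambda)$ is finite, so that $\fd M\leq n$. For every
cyclic $Q$, the towers $(h^q(C_m))_m$ with $q>n$ are pro-zero by
Lemma~\ref{lem:pro-zero}. Hence \eqref{eq:milnor} and Baer's criterion give
$\id X\leq n+1$.

By (F2), it remains to find in each nonzero cyclic module $Q$ a nonzero
submodule on which $\Ext^{n+1}_\Lambda(-,X)$ vanishes. If $\Tor^\Lambda_n(M,Q)=0$,
the tower in degree $n$ is also pro-zero, and \eqref{eq:milnor} shows that $Q$
itself is such a submodule. Otherwise Proposition~\ref{prop:simple} gives a
simple submodule $\kappa\subseteq Q$ and an embedding $\kappa\subseteq L$ with
$\pd L\leq n$. Both outer terms of the exact sequence
\[
 \Ext^{n+1}_\Lambda(L,X)\longrightarrow\Ext^{n+1}_\Lambda(\kappa,X)
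   \longrightarrow\Ext^{n+2}_\Lambda(L/\kappa,X)
\]
are zero, so $\kappa$ has the required property.
\end{proof}

\subsection{Pure-injective modules}

\begin{proposition}\label{prop:pure}
Let $\Lambda$ be an associative ring over which every homomorphism between
finitely generated free right modules has countably generated kernel. If $X$
is a pure-injective left module of finite injective dimension $e$, then some
right module has flat dimension $e$. Consequently, the right finitistic flat
dimension of $\Lambda$ is the supremum of the finite injective dimensions of
pure-injective left modules.
\end{proposition}

\begin{proof}
The second assertion follows from the first, because character modules are
pure-injective. For the first we may assume $e\geq1$. Choose a module $Q$ and
a nonzero class $\xi\in\Ext^e_\Lambda(Q,X)$. A \emph{carrier} is a finite
complex $C$ in degrees $0,\ldots,e$, together with a chain map $u:C\to Q$, such
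that $u^*\xi\ne0$ in $h^e(C)$.

\emph{Step 1. If $v:D\to Q$ is any chain map with $v^*\xi\ne0$, then some carrier
factors through $v$.} We may replace $D$ by a free resolution. For every right
module $N$,
\[
 H^e\Hom_\Lambda(D,N^+)\cong H_e(N\otimes_\Lambda D)^+.
\]
Homology commutes with direct limits, so a nonzero element of this group has
nonzero restriction to some finite subcomplex of $D$. Since $X$ is a direct
summand of $X^{++}$, the same holds for $v^*\xi$. Deleting the terms of degree
greater than $e$ from that subcomplex induces an injection on $h^e$, and
leaves a carrier. Taking $D=Q$ shows that carriers exist.

\emph{Step 2. Let $C$ be a carrier, and let $\varphi:C_i\to\Lambda$ be a cocycle
of $C^*=\Hom_\Lambda(C,\Lambda)$, with $0\leq i<e$. Then $\varphi$ pulls back to a
coboundary along some map of carriers $C'\to C$ over $Q$.}
By Step~1, it suffices to find a chain map $D\to C$ that is injective on $h^e$
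and along which $\varphi$ becomes a coboundary.

If $i>0$, form $D$ from $C$ by adding a summand $\Lambda$ in degree $i-1$. Let
the differential be zero on this summand, and let
$D_i\to D_{i-1}=C_{i-1}\oplus\Lambda$ be $(\partial,\varphi)$. This is a complex
because $\varphi\partial=0$, and $\varphi$ is the coboundary of the projection
$D_{i-1}\to\Lambda$. The kernel of the surjection $D\to C$ is $\Lambda$ in degree
$i-1$. Hence the kernel of $h^e(C)\to h^e(D)$ is a quotient of
$\Ext^{e-i}_\Lambda(\Lambda,X)=0$.

If $i=0$, let $D\subseteq C$ be obtained by replacing $C_0$ with $\ker\varphi$.
Then $\varphi$ vanishes on $D$, and $C/D$ is the left ideal $L=\varphi(C_0)$ in
degree zero. The kernel of $h^e(C)\to h^e(D)$ is a quotient of
\[
 \Ext^e_\Lambda(L,X)\cong\Ext^{e+1}_\Lambda(\Lambda/L,X)=0.
\]

\emph{Step 3.} For each carrier $C$, the cocycles of $C^*$ form countably
generated right modules. Applying Step~2 along a diagonal enumeration of
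generators, we obtain carriers
\[
 C^{(0)}\longleftarrow C^{(1)}\longleftarrow C^{(2)}\longleftarrow\cdots
\]
over $Q$ such that every cocycle of degree less than $e$ in any $(C^{(m)})^*$
becomes a coboundary at a later stage. Thus $F=\varinjlim(C^{(m)})^*$ is a
cochain complex of flat right modules in degrees $0,\ldots,e$, with $H^i(F)=0$
for $i<e$. It is a flat resolution of $N=H^e(F)$, and
\[
 \Tor^\Lambda_e(N,Q)=H^0(F\otimes_\Lambda Q)
   =\varinjlim_m H^0\Hom_\Lambda(C^{(m)},Q).
\]
The chain maps $C^{(m)}\to Q$ are compatible. Each is nonzero, since it pulls
$\xi$ back to a nonzero class. They define a nonzero element of this direct
limit, and so $\fd N=e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Cases (a), (b) and (c) follow from Lemma~\ref{lem:finite-fd} and
Proposition~\ref{prop:comparison}. In case (d), Proposition~\ref{prop:pure} and
(F1) give $\id X\leq\FFD(\Lambda)\leq\FPD(\Lambda)$.
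\end{proof}

\section{The coordinate axes and the trivial extension}

We now fix $d$ and write $R=R_d$. Modules over $S$ are viewed as $R$-modules
annihilated by $E$. Put $\zz=(z_i:i\geq1)S$ and
\[
 B=S/\zz=k[x]_{(x)},\qquad T_i=S/(z_j:j\ne i)=k[z_i,x]_{(z_i,x)}.
\]
Then $S_i=T_i[1/z_i]$. For every $S$-module $N$, the submodule $z_iN$ is a
$T_i$-module.

\begin{lemma}\label{lem:axes}
The ring $R$ is countable and local, of Krull dimension $d$. Moreover:
\begin{enumerate}
\item[(i)] For every ideal $J$ of $k[x]$, the module $T_i/JT_i$ embeds in
$S_i/JS_i$.
\item[(ii)] For every such $J$ there is an exact sequence
\begin{equation}\label{eq:branches}
 0\longrightarrow S/JS\longrightarrow T_1/JT_1\oplus S/(J,z_1)
   \longrightarrow B/JB\longrightarrow0,
\end{equation}
whose last map is the difference of the two projections.
\item[(iii)] If $d<\infty$, every nonzero $R$-module has a submodule isomorphic
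to $S/\pp$ for some prime $\pp$ of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $S_i$ is countable and has countably many finitely generated ideals, so
$R$ is countable. The spectra of $R$ and $S$ agree. Every prime of $S$ omits at
most one $z_i$, so every chain of primes comes from one of the rings $T_i$,
which have dimension $d$.

The ring $T_i/JT_i$ is a localization of $(k[x]/J)[z_i]$. Thus $z_i$ is a
nonzerodivisor on it, which gives (i). For (ii), tensor the exact sequence
\[
 0\longrightarrow A\longrightarrow k[z_1]\oplus A/z_1A\longrightarrow k
   \longrightarrow0
\]
over $k$ with $k[x]/J$ and localize. For (iii), a nonzero $R$-module has a
nonzero submodule $N$ annihilated by $E$. Either some $z_iN$ is a nonzero
$T_i$-module, or $N$ is a $B$-module. These rings are Noetherian when
$d<\infty$, so there is an associated prime in either case.
\end{proof}

\begin{proposition}\label{prop:fpd}
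We have $\FFD(R)=0$ and $\FPD(R)=1$.
\end{proposition}

\begin{proof}
For the first equality it suffices, by passing to syzygies, to show that an
$R$-module $M$ with $\fd M\leq1$ is flat. The class
\[
 \mathcal N=\{N:\Tor_1^R(M,N)=0\}
\]
contains $R$ and is closed under submodules, extensions and direct limits. If
it contains the cyclic modules over an $R$-algebra, it therefore contains all
modules over that algebra.

For finitely generated $I$, the module $S_i/I$ is a submodule of $R$. Taking
direct limits, we see that $\mathcal N$ contains all cyclic $S_i$-modules, and
hence all $S_i$-modules. By Lemma~\ref{lem:axes}(i), it contains $T_i/JT_i$
for every ideal $J$ of $k[x]$.

Every cyclic $B$-module has the form
\[
 B/JB=\varinjlim_m S/(J,z_1,\ldots,z_m).
\]
The map from the $m$th term to $B/JB$ factors through $T_{m+1}/JT_{m+1}$, so it
induces zero on $\Tor_1^R(M,-)$. Thus $B/JB\in\mathcal N$, and $\mathcal N$
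contains all $B$-modules.

If $N$ is a $T_i$-module, its $z_i$-power torsion submodule is a union of
iterated extensions of $B$-modules, and the quotient by this submodule embeds
in $N[1/z_i]$. So $N\in\mathcal N$. If $N$ is an $S$-module, then
$\zz N=\sum_iz_iN$ is a union of iterated extensions of modules over the rings
$T_i$, while $N/\zz N$ is a $B$-module. So again $N\in\mathcal N$. Finally,
every $R$-module is an extension of two $S$-modules. This proves that $M$ is
flat.

Over a countable ring, a flat module has a continuous filtration by pure
submodules with countable flat factors. These factors have projective
dimension at most one \cite{Jensen1966}, and Eklof's lemma gives the same
bound for the module. Hence $\FPD(R)\leq1$. The flat module $R[1/z_1]$ is
nonzero, and the nonunit $z_1$ acts surjectively on it. It is therefore not
free, and so not projective over the local ring $R$. Thus $\FPD(R)=1$.
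\end{proof}

\section{Bounding the finitistic injective dimension}

The self-extension argument at the start of the next proof is taken from
\cite[Proposition~4.2]{Chen2026}.

\begin{proposition}\label{prop:upper}
If $d<\infty$, then $\FID(R)\leq d$.
\end{proposition}

\begin{proof}
Let $X$ be an $R$-module of finite injective dimension $e$. The decomposition
$E=S\oplus E'$ gives an exact sequence
\[
 0\longrightarrow S\longrightarrow R/E'\longrightarrow S\longrightarrow0
\]
whose first map factors through $R$. That map induces zero on $\Ext_R^q(-,X)$
for $q\geq1$. So the connecting maps $\Ext_R^q(S,X)\to\Ext_R^{q+1}(S,X)$ are
injective for $q\geq1$, and since $e$ is finite,
\begin{equation}\label{eq:S-vanishing}
 \Ext_R^q(S,X)=0\qquad(q\geq1).
\end{equation}

Suppose that $e>d$, and put $G=\Ext_R^e(-,X)$. If $G$ vanishes on a module,
it vanishes on all its submodules. In particular, it vanishes on the
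submodules of $R$. We show that $G(S/\pp)=0$ for every prime $\pp$ of $S$. By
Lemma~\ref{lem:axes}(iii) and (F2), this contradicts $\id X=e$.

If $z_i\notin\pp$ for some $i$, then $S/\pp$ embeds in $S_i/\pp S_i$. The
latter is a summand of $E'$, because $S_i$ is Noetherian. So $G(S/\pp)=0$.

Otherwise $S/\pp=B/\qq B$ for a prime $\qq$ of $k[x]$, of height $h\leq d-1$.
Let $J\subseteq\qq$ be generated by a regular sequence of length $h$. Then
$\qq$ is an associated prime of $k[x]/J$, so $S/\pp$ embeds in $B/JB$. Since
$S$ is flat over $k[x]$, the Koszul complex is a free $S$-resolution of $S/JS$
of length $h$. As $e-1>h$, equation \eqref{eq:S-vanishing} gives
$\Ext_R^{e-1}(S/JS,X)=0$. By \eqref{eq:branches}, the map
\[
 G(B/JB)\longrightarrow G(T_1/JT_1)\oplus G(S/(J,z_1))
\]
is therefore injective. Each $T_i/JT_i$ embeds in $R$ by
Lemma~\ref{lem:axes}(i), so $G(T_i/JT_i)=0$. The projection
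$S/(J,z_1)\to B/JB$ factors through $T_2/JT_2$. Hence both components of the
injection are zero. It follows that $G(B/JB)=0$, and so $G(S/\pp)=0$.
\end{proof}

\section{Modules of prescribed injective dimension}

\subsection{A residue condition on infinitely many branches}

Choose a $k$-linear map $\sigma:\prod_{i\geq1}k\to k$ that sends each finitely
supported sequence to the sum of its terms. Let
\[
 \Pi=\prod_{i\geq1}k((z_i)).
\]
This is an $A$-module, with $z_j$ acting as zero on the $i$th factor when
$i\ne j$. Write $\res f_i$ for the coefficient of $z_i^{-1}$ in $f_i$, and
define
\begin{equation}\label{eq:Y}
 Y=\bigl\{(f_i)\in\Pi:\ z_if_i\in k[[z_i]]\text{ for all }i,\quad
       \sigma\bigl((\res f_i)_i\bigr)=0\bigr\}.
\end{equation}
Multiplication by $z_j$ maps $Y$ into $\prod_ik[[z_i]]\subseteq Y$, so $Y$ is an
$A$-submodule. Put $Z=\Pi/Y$. Each $z_j$ acts locally nilpotently on $Z$. We
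regard $k$ as the quotient of $A$ by all the $z_i$.

\begin{lemma}\label{lem:Y-resolution}
The sequence $0\to Y\to\Pi\to Z\to0$ is an injective resolution over $A$, and
$\Ext_A^1(k,Y)\ne0$.
\end{lemma}

\begin{proof}
The factor $k((z_i))$ is a vector space over the field $k(z_i)$, which is a
localization of $A$. Hence $\Pi$ is injective.

As in Lemma~\ref{lem:axes}(iii), every nonzero $A$-module contains $A/\pp$ for
some prime $\pp$. By (F2), $Z$ is injective once we know that
$\Ext_A^1(A/\pp,Z)=0$ for all $\pp$. Suppose first that $\pp$ contains a
polynomial $g(z_i)$ with $g(0)\ne0$. This element annihilates $A/\pp$ and acts
bijectively on $Z$, so the Ext group is zero.

Every other prime has the form $\pp=(z_j:j\in\Delta)$ for a set of indices
$\Delta$. We must extend a given homomorphism $\psi:\pp\to Z$ to $A$. Fix
$j\in\Delta$, and let $f\in\Pi$ represent $\psi(z_j)$. For $l\ne j$ we have
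$z_lf\in Y$. The element $z_lf$ is supported at the single index $l$, so the
residue condition forces $z_lf_l\in k[[z_l]]$. Define $f'\in\Pi$ by $f'_l=f_l$
for $l\ne j$ and $f'_j=cz_j^{-1}$. Since $\sigma$ takes the value $1$ on the
$j$th unit vector, we can choose $c\in k$ so that $f'\in Y$. Therefore
$\psi(z_j)$ has the representative $f-f'$, which is supported at $j$. Call its
$j$th coordinate $g_j$.

Let $w\in Z$ be the class of the element with coordinates $z_j^{-1}g_j$ for
$j\in\Delta$ and zero elsewhere. Then $z_jw=\psi(z_j)$ for every $j\in\Delta$,
so $a\mapsto aw$ extends $\psi$.

Finally, $\Hom_A(k,\Pi)=0$, and hence $\Ext_A^1(k,Y)=\Hom_A(k,Z)$. The class of
$(z_1^{-1},0,0,\ldots)$ is a nonzero element of $Z$ annihilated by every $z_i$.
\end{proof}

\begin{lemma}\label{lem:Y-vanishing}
Let $N$ be an $A$-module. If $N$ is flat, then $\Ext_A^q(N,Y)=0$ for $q\geq1$.
If some $z_i$ acts bijectively on $N$, then $\Ext_A^q(N,Y)=0$ for $q\geq0$.
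\end{lemma}

\begin{proof}
Taking residues gives an exact sequence
\[
 0\longrightarrow\prod_{j\geq1}k[[z_j]]\longrightarrow Y\longrightarrow
   \ker\sigma\longrightarrow0.
\]
The left term is the $k$-dual of $\bigoplus_jk[z_j^{\pm1}]/k[z_j]$. The right
term is annihilated by every $z_j$ and is a direct summand of the $k$-dual of
$k^{(\NN)}$. It therefore suffices to prove the assertions for $\Hom_k(D,k)$ in
place of $Y$, where every $z_i$ acts locally nilpotently on $D$. We have
\[
 \Ext_A^q\bigl(N,\Hom_k(D,k)\bigr)\cong\Hom_k\bigl(\Tor_q^A(N,D),k\bigr).
\]
If $N$ is flat, the Tor group vanishes for $q\geq1$. If $z_i$ acts bijectively
on $N$, then it acts both bijectively and locally nilpotently on the Tor
group, which is thus zero for every $q$.
\end{proof}

\subsection{Passing to the trivial extension}

We regard $R$ as an $A$-algebra through the maps $A\to S\to R$.

\begin{proposition}\label{prop:lower}
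For every integer $n$ with $1\leq n\leq d$, the $R$-module
\[
 W_n=\Hom_A\bigl(R/(x_1,\ldots,x_{n-1})R,\ Y\bigr)
\]
has injective dimension $n$.
\end{proposition}

\begin{proof}
Let $I^\bullet=[\Pi\to Z]$, in degrees $0$ and $1$. Let $K$ and $K_S$ be the
Koszul chain complexes on $x_1,\ldots,x_{n-1}$ over $R$ and over $S$. The
functor $\Hom_A(R,-)$ takes injective $A$-modules to injective $R$-modules.
Hence
\[
 D^\bullet=\Hom_A(K,I^\bullet)
\]
is a complex of injective $R$-modules in degrees $0,\ldots,n$, with
$H^0(D^\bullet)=W_n$.

As a complex of $A$-modules,
\[
 K=K_S\oplus K_S\oplus(K_S\otimes_SE').
\]
The complex $K_S$ resolves $S/(x_1,\ldots,x_{n-1})$, which is flat over $A$. By
Lemma~\ref{lem:Y-vanishing}, $\Hom_A(K_S,I^\bullet)$ has no cohomology in
positive degrees. Each summand $S_i/I$ of $E'$ has $z_i$ acting bijectively,
so the same lemma shows that $\Hom_A(E',I^\bullet)$ is exact. The bounded
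complex $K_S\otimes_SE'$ consists of finite sums of copies of $E'$. Hence
$\Hom_A(K_S\otimes_SE',I^\bullet)$ is exact too. It follows that $D^\bullet$ is
an injective resolution of $W_n$, and $\id_RW_n\leq n$.

For the residue field $k$ of $R$, adjunction gives
\[
 \Hom_R(k,D^\bullet)\cong\Hom_A(k\otimes_RK,I^\bullet).
\]
The complex $k\otimes_RK$ has zero differential, and its top term is $k$ in
degree $n-1$. Thus $\Ext_R^n(k,W_n)\cong\Ext_A^1(k,Y)$, which is nonzero by
Lemma~\ref{lem:Y-resolution}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Lemma~\ref{lem:axes} and Proposition~\ref{prop:fpd} give everything except the
value of $\FID(R)$. Proposition~\ref{prop:lower} shows that $\FID(R)\geq d$,
also when $d=\infty$. For finite $d$, Proposition~\ref{prop:upper} gives the
reverse inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:values}]
The inequality $f\leq p$ is (F1), and $f\leq i$ follows by taking character
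modules. We have $p\leq f+1$ because flat modules over a countable ring have
projective dimension at most one. That $p=0$ implies $i=0$ is due to Bass
\cite[p.~487]{Bass1960}. For coherent rings, Theorem~\ref{thm:positive} gives
$i\leq p$.

Conversely, assume \eqref{eq:constraints}. If $f=\infty$, all three values are
infinite, and the coherent ring $k[y_1,y_2,\ldots]$ realizes them. Let $f$ be
finite. By the Noetherian formulas recalled in the introduction, the
localizations at the origin of
\[
 k[y_1,\ldots,y_f]\qquad\text{and}\qquad k[y_1,\ldots,y_f,u,v]/(u^2,uv)
\]
realize $(f,f,f)$ and $(f,f+1,f)$. This covers all triples with $i=f$. If
$i>f$, then $p\geq1$, and we take the product of $R_i$ with the Noetherian ring
realizing $(f,p,f)$. Each finitistic dimension of a product of two rings is the
maximum of its values on the factors, so this product realizes $(f,p,i)$.

The only triples with $f<i\leq p$ are $(f,f+1,f+1)$. For a coherent example,
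let $C$ be a countably infinite Boolean ring. It has weak dimension zero and
global dimension one. Hence $C[y_1,\ldots,y_f]$ has weak dimension $f$ and
global dimension $f+1$. It is coherent, being a direct limit of Noetherian
rings along flat maps.
\end{proof}

\begin{remark}
The failure of pure-injectivity in the example can be seen directly. Consider
the equations
\[
 z_1w=(1,0,0,\ldots),\qquad z_iw=0\quad(i\geq2)
\]
for an unknown $w\in Y$. Any finitely many of them are solved by taking the
pole $z_1^{-1}$ on the first branch and a pole with opposite residue on a
sufficiently late branch. The only solution of the whole system in $\Pi$ is
$(z_1^{-1},0,0,\ldots)$, which does not lie in $Y$.
\end{remark}

\begin{remark}
The countability hypothesis in Proposition~\ref{prop:pure} cannot be omitted.
Let $C$ be a countable atomless Boolean ring with injective hull $U$, let
$n\geq1$, and put
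\[
 S'=C[x_1,\ldots,x_n],\qquad
 R'=S'\ltimes\bigoplus_{\pp\in\operatorname{Spec}S'}S'/\pp.
\]
If $\fd_{R'}M\leq1$, then $\Tor_1^{R'}(M,-)$ vanishes on each $S'/\pp$. It
therefore vanishes on all modules over the Noetherian rings
$S'/\mm S'=\FF[x_1,\ldots,x_n]$, where $\mm$ is a maximal ideal of $C$. Since
$C_\mm=C/\mm$, localization shows that it vanishes on all $S'$-modules. Hence
$\FFD(R')=0$.

On the other hand, $U$ has no simple $C$-submodule, so $\Hom_C(S'/\pp,U)=0$ for
all $\pp$. View $U$ as an $R'$-module through the map $R'\to C$ that kills the
variables and the square-zero ideal. It is pure-injective, being a direct
summand of a character module. If $K$ is the Koszul complex on
$x_1,\ldots,x_n$ over $R'$, then $\Hom_C(K,U)$ is an injective $R'$-resolution
of $U$ of length $n$, and it gives $\Ext_{R'}^n(C,U)\cong U$. Thus
$\id_{R'}U=n$.
\end{remark}

\end{document}
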